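\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sw}{sw}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Question}[Defi]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Defi]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Defi]{Proposition}
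\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Thm}[Defi]{Theorem}

\begin{document}
\title[Denominators and bad reduction for Teichm\"uller curves]
{Denominators and bad reduction of differential equations associated
with Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the denominators of the holomorphic solution, at a cusp, of the
differential equations associated with a Teichm\"uller curve, and more
generally with a family of abelian varieties with real multiplication by
a field $K$. The bound holds at every prime and for a base curve of any
genus. Besides the position of the singularities it involves only an
explicit constant $N_K$, which is optimal for every $K$. We also
determine, for every nonsquare discriminant $D$, the exact set of primes
at which the family of genus-$2$ curves over the Teichm\"uller curve
$W_D$ fails to have potentially good reduction.
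\end{abstract}
\subjclass[2020]{Primary 14H25; Secondary 32G15, 12H25, 11G10}
\keywords{Teichm\"uller curves, integral solutions, Swan conductors,
good reduction}
\maketitle

Let $L$ be a Fuchsian operator of order $2$ with algebraic coefficients
and local exponents $(0,0)$ at $t=0$, and let $u=1+\cdots$ be its
holomorphic solution. The recursion for the $j$th coefficient of $u$
divides by $j^2$. For some operators of geometric origin the denominators
are nevertheless composed of the primes of a finite set $\cS$. We ask
which primes occur, and to which power.

Bouw and M\"oller (\cite{BM}, Theorem 9.1) proved $\cS$-integrality for
the operators attached to the Teichm\"uller curves $W_D^\ve\to\cM_2$,
when the base curve is rational. Their set $\cS$ contains all primes at
which a chosen model of the family has bad reduction. They computed it
for $D=13$ and $17$, and asked for the smallest possible set
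(\cite{BM}, Question 10.4). M\"oller and Zagier (\cite{MZ}) gave a modular
proof of the integrality for $D=17$. Bogo (\cite{Bogo}) extended the
theorem to all affine Kobayashi geodesics of genus zero, with $\cS$ again
given by an integral model. For elliptic curves there are bounds in terms
of a Weierstra\ss\ equation (\cite{SB}, \cite{LW}). Kumar and Mukamel
(\cite{KM}, Theorems 1.6 and 1.7) found in a list of examples with
$D\leq 61$ that the bad primes of $W_D$ divide $2D\prod_e(D-e^2)/4$, and
pointed out the relation of this number to products of elliptic curves.

We prove two kinds of results. The first is an optimal integrality
theorem which makes no reference to a model. The second is the exact list
of the primes of bad reduction.

\bigskip\noindent
For a totally real field $K$ and a prime $p$, let $n_p$ be the largest
$n\geq0$ with $\cos(2\pi/p^n)\in K$. Define the algebraic integer
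\[
N_K=\prod_{p\,:\,n_p>0}p^{\,2n_p+2/(p-1)}.
\]
For example, $N_\QQ=1728$. Over a rational base our main theorem reads as
follows. The version for a base of any genus is in \S~\ref{intsec}.

\bigskip\noindent{\bf Theorems \ref{mainthm} and \ref{sharpthm}.}
{\em Let $L$ be the Picard--Fuchs operator of an eigenform in a family of
abelian varieties with real multiplication by $K$, with exponents $(0,0)$
at $t=0$. Let $\beta\neq0$ be such that $\beta/\tau$ is an algebraic
integer for every singularity $\tau\neq0,\infty$ of $L$. Then the
coefficients of $u(N_K\beta t)$ are algebraic integers. For no field $K$
can any exponent in $N_K$ be lowered.}

\bigskip
This applies to the uniformizing equation of every Teichm\"uller curve,
with $K$ the trace field. The family may have bad reduction, and the other
singularities may collide modulo $p$. In genus $2$ the prime $3$ can be
removed, and in general only the prime $2$ remains.

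\bigskip\noindent{\bf Theorem \ref{WDthm}.} {\em For families over $W_D$,
with $D$ not a square, $N_K$ may be replaced by $N_K/27$. This number is
$256$ for $K=\QQ(\sqrt2)$, it is $64\cdot5^{5/2}$ for $K=\QQ(\sqrt5)$, and
it is $64$ otherwise. For $D=5$ and $D=8$ it is optimal.}

\bigskip
Next let $\cS_D$ be the set of prime divisors of
\[
M(D)=\prod_{0\leq e<\sqrt D,\ e\equiv D\ (2)}(D-e^2).
\]

\medskip\noindent{\bf Theorems \ref{goodthm} and \ref{badthm}.} {\em Let
$D$ be a nonsquare discriminant. The family of curves over some finite
cover of $W_D^\ve$ has potentially good reduction at a given place above
$p$ if and only if $p\notin\cS_D$. The curve $\ol W_D$ has a smooth model
over $\cO_K[1/M(D)]$ on which the cusps remain distinct.}

\bigskip
Thus $\cS_D$ is the minimal set asked for in \cite{BM}, if finite covers
and extensions of the ground field are allowed. We have $\cS_{13}=\{2,3\}$
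and $\cS_{17}=\{2\}$, in agreement with \cite{BM}, \S~10. It also follows
that the pattern found in \cite{KM} holds for every nonsquare $D$.

The proof of integrality does not use the expansion coefficients on which
\cite{BM} and \cite{Bogo} rely. We control the wild ramification of a
torsion sheaf on a punctured $p$-adic disc by a convex conductor function.
This idea comes from the proofs of the $p$-adic Riemann existence theorem
(\cite{Lu}, \cite{Ramero}). Our bound for the conductor is an analog of
the bounds over local fields in \cite{BK} and \cite{Brumer}. Where the
ramification is tame, all fibers have toric reduction, by a monodromy
argument like that of \cite{OSZ}. We then read off $u$ from the torus, as
Andr\'e does near a cusp (\cite{Andre}, Chapter IX).

\section{Teichm\"uller curves and real multiplication}\label{setupsec}
In this section we define the solution $u$ and recall what we need on
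Teichm\"uller curves.

Let $C$ be a smooth curve over $\ol\QQ$, with compactification $\ol C$. A
{\em family with real multiplication by $K$} is a polarized abelian scheme
$A\to C$ of relative dimension $[K:\QQ]$ on which $K$ acts, up to isogeny,
by self-adjoint endomorphisms. A {\em cusp} of the family is a point
$c\in\ol C\smallsetminus C$ with nontrivial unipotent local monodromy.
Then $A$ extends to a semiabelian scheme $G$ over $C\cup\{c\}$. The fiber
$G_c$ is a torus, because $K$ acts on the rational characters of its toric
part. Let $\Xi$ be the character group of $G_c$.

The Hodge bundle $\omega_G$ is a sum of line bundles $\cL_\sigma$, indexed
by the embeddings of $K$. An {\em eigenform} is a rational section
$\omega$ of one of them. We assume that $\omega$ generates $\cL_\sigma$ at
$c$, and we remove its zeros and poles from $C$. By the rigidity of tori
(\cite{SGA3}, IX.3.6 and X.2.3), each $\chi\in\Xi$ extends uniquely to
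the infinitesimal neighborhoods of $G_c$. The forms $\dd\chi/\chi$ give a
$K$-equivariant isomorphism
\begin{equation}\label{triveq}
\Xi\otimes\widehat\cO_c\simeq\omega_G\otimes\widehat\cO_c.
\end{equation}
The eigenspaces of $K$ in $\Xi\otimes\ol\QQ$ are lines. Therefore
\begin{equation}\label{ueq}
\omega=u\cdot\eta\qquad\text{with}\quad\eta\in\Xi\otimes\ol\QQ,\quad
u\in\widehat\cO_c,\quad u(c)=1.
\end{equation}
Over a small complex disc around $c$, the group $G$ is a quotient of the
constant torus with character group $\Xi$. So $\eta$ has constant
integrals over the vanishing cycles, and $u$ is a period of $\omega$. The
Picard--Fuchs operator $L$ of $\omega$ has order $2$ and exponents $(0,0)$
at $c$, and $u$ is its normalized holomorphic solution.

Throughout, $v$ is a valuation of $\ol\QQ$ above a prime $p$, with
$v(p)=1$.

\begin{Defi}
A {\em $v$-adic disc at $c$} is a rigid analytic map $\varphi$ from the
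open unit disc $\{v(t)>0\}$ to $C\cup\{c\}$, defined over a finite
extension of $\QQ_p$, with $\varphi^{-1}(c)=\{0\}$. We write $u(t)$ for
the power series $\varphi^*u$.
\end{Defi}

Over a Teichm\"uller curve generated by a translation surface, the family
of Jacobians has a factor with real multiplication by the trace field.
This factor is defined over $\ol\QQ$, and the generating form is an
eigenform (\cite{Mo}). To obtain a family as above, one passes to a finite
cover, or removes the elliptic points and chooses a quadratic twist.

Let $D>0$ be a nonsquare discriminant and let $\cO_D\subset K=\QQ(\sqrt D)$
be the order of discriminant $D$. The curve $W_D$ parameterizes curves of
genus $2$ with an eigenform for real multiplication by $\cO_D$ which has a
double zero. The following facts are due to McMullen (\cite{McM}). If
$D\equiv1\pmod8$, then $W_D$ has two components $W_D^\ve$,
$\ve\in\ZZ/2\ZZ$. Otherwise it is irreducible, and $W_D^\ve$ means $W_D$.
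The cusps correspond to the {\em prototypes} $(a,b,c,e)\in\ZZ^4$ with
\[
D=e^2+4bc,\quad b,c>0,\quad c+e<b,\quad 0\leq a<\gcd(b,c),\quad
\gcd(a,b,c,e)=1.
\]
If $D\equiv1\pmod 8$ and $f$ is the conductor of $\cO_D$, the cusp lies on
the component
\begin{equation}\label{spineq}
\ve\equiv(e-f)/2+(c+1)(a+b+ab)\pmod2.
\end{equation}
By \cite{BM}, Proposition 3.2, the stable curve at this cusp is
\begin{equation}\label{cuspeq}
y^2=x(x-1)^2(x-r^2)^2,\qquad r=\frac{e+\sqrt D}{2b},
\end{equation}
and the double zero lies at $x=\infty$. This curve is $\PP^1$ with $1$
glued to $-1$ and $r$ glued to $-r$.

\section{Wild ramification on a punctured disc}\label{ramsec}
We fix a family with real multiplication and a $v$-adic disc at a cusp.
The goal of this section is to find a smaller disc on which a torsion
sheaf of $A$ is tame.

An isogeny does not change $u$, so we assume that $\cO_K$ acts on $A$. Let
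$\fl$ be a prime of $K$ above $\ell\neq p$. The rational Tate module
$V_\fl(A)$ has dimension $2$ over $K_\fl$. By the Weil pairing, its
determinant is the cyclotomic character. Let $H\subset\SL_2(\cO_K/\fl)$ be
the geometric monodromy group of $A[\fl]$ over $C$. Let $p^n$ be the
largest power of $p$ which is the order of an element of $H$, and put
\[
\nu(\fl)=\begin{cases}0&\text{if }n=0,\\
2n+2/(p-1)&\text{if }n>0.\end{cases}
\]

\begin{Lemma}\label{cheblem}
There is a prime $\fl\nmid p$ with $\nu(\fl)\leq v(N_K)$.
\end{Lemma}

\begin{proof}
Put $m=p^{n_p+1}$. Since $\cos(2\pi/m)\notin K$, the cyclotomic character
of $K$ modulo $m$ takes a value other than $\pm1$. By Chebotarev's theorem
there is a prime $\fl\nmid p$ of norm $q\not\equiv\pm1\pmod m$. The order
of a semisimple element of $\SL_2(\FF_q)$ divides $q-1$ or $q+1$. Hence
$n\leq n_p$.
\end{proof}

Let $F$ be a finite extension of $\QQ_p$ over which all data are defined.
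We enlarge $F$ whenever convenient. In particular, we assume that the
monodromy group of $A[\fl]$ over $C_F$ is $H$.

For $\rho\in\QQ_{>0}$, let $F_\rho$ be the completion of $F(t)$ for the
Gau\ss\ valuation with $v(t)=\rho$. The sheaf $\varphi^*A[\fl]$ defines a
Galois extension $F'_\rho/F_\rho$ whose group is a subgroup of $H$. By
Epp's theorem (\cite{Epp}), we may enlarge $F$, depending on $\rho$, so
that $F'_\rho$ and $F$ have the same value group. The order of the inertia
group $I=I_\rho$ is then the inseparable degree of the residue extension.
So $I$ is a $p$-group. For $1\neq\gamma\in I$ put
\[
i(\gamma)=\min\{v(\gamma x-x)\mid x\in\cO_{F'_\rho}\}>0.
\]
The {\em Swan conductor} of a character $\psi$ of a subgroup $Q\subset I$
is
\[
\sw(\psi)=\sum_{1\neq\gamma\in Q}i(\gamma)\,(\psi(1)-\psi(\gamma)).
\]
It is the sum of the ramification breaks of $\psi$ in the upper numbering,
and does not change when $F$ is enlarged further. Let $\delta(\rho)$ be
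the Swan conductor of the Brauer character of $I_\rho$ on $A[\fl]$. Note
that $\delta(\rho)\geq0$, with equality if and only if $I_\rho=1$.

We use two known results.

\begin{Thm}\label{knownthm}
\begin{itemize}
\item[(a)] {\rm(Ramero \cite{Ramero}, see \S~0.7 there; compare
\cite{Bah})} The function $\delta$ extends to a continuous, convex,
piecewise linear function on $(0,\infty)$ with integer slopes.
\item[(b)] {\rm(Wewers \cite{We}, Theorem 4.3)} Let $\chi$ be a
one-dimensional character of a subgroup of $I$. If $\chi$ has order $p$,
then $\sw(\chi)\leq p/(p-1)$. If it has larger order, then
$\sw(\chi)\leq\max\{p/(p-1),\,\sw(\chi^p)+1\}$.
\end{itemize}
\end{Thm}

\begin{Lemma}\label{boundlem}
We have $\delta(\rho)\leq\nu(\fl)$ for all $\rho$.
\end{Lemma}

\begin{proof}
We may assume that $I\neq1$. For a one-dimensional character $\chi$ of
order $p^k$, Theorem \ref{knownthm}.(b) and induction give
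\begin{equation}\label{sweq}
\sw(\chi)\leq\max\Bigl\{k-2+\frac p{p-1},\
k-1+\sw(\chi^{p^{k-1}})\Bigr\}\leq k+\frac1{p-1}.
\end{equation}
A $p$-subgroup of $\SL_2$ of a finite field of characteristic $\neq p$ is
cyclic, or else $p=2$ and it is a generalized quaternion group. If $I$ is
cyclic, the Brauer character is $\chi+\chi^{-1}$ with $\chi$ of order
$p^k\leq p^n$, and (\ref{sweq}) proves the lemma.

In the quaternion case let $Q\subset I$ be a cyclic subgroup of index $2$,
of order $2^k\leq2^n$. The Brauer character is $\chi+\chi^{-1}$ on $Q$,
with $\chi$ faithful. It vanishes outside $Q$, where all elements have
order $4$. The quotient $I/Q^2$ is a Klein four group. Let $s_0,s_1,s_2$
be the sums of $i(\gamma)$ over its three nontrivial cosets, where $s_0$
belongs to $Q\smallsetminus Q^2$. Then
\[
\delta(\rho)=2\sw(\chi)+2(s_1+s_2),\qquad\sw(\chi^{2^{k-1}})=2s_0.
\]
The three quadratic characters of $I$ have the conductors $2(s_i+s_j)$,
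$i\neq j$, and each of these is at most $2$. The first inequality in
(\ref{sweq}) now yields
\[
\delta(\rho)\leq\max\{2k+2(s_1+s_2),\ 2k-2+2(s_0+s_1)+2(s_0+s_2)\}
\leq2k+2.\qedhere
\]
\end{proof}

\begin{Prop}\label{tameprop}
We have $I_\rho=1$ for every rational $\rho>\nu(\fl)$.
\end{Prop}

\begin{proof}
The local monodromy of $A[\fl]$ at $c$ has order $1$ or $\ell$. So on a
small punctured neighborhood of $c$, the sheaf is trivialized by the
$\ell$th root of a local parameter. This shows that $\delta(\rho)=0$ for
large $\rho$. By Theorem \ref{knownthm}.(a), the function $\delta$ is
nonincreasing, and its slope is at most $-1$ wherever it is positive. If
$\delta(\rho)>0$, then $\nu(\fl)\geq\delta(\rho')>\rho-\rho'$ for all
$0<\rho'<\rho$. Hence $\rho\leq\nu(\fl)$.
\end{proof}

\section{Integrality of the holomorphic solution}\label{intsec}
In this section we prove the main theorem. We keep the notation of the
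previous sections.

\begin{Thm}\label{mainthm}
Let $A\to C$ be a family with real multiplication by $K$, let $c$ be a
cusp, and let $u$ be the solution {\rm(\ref{ueq})}.
\begin{itemize}
\item[(a)] For every $v$ and every $v$-adic disc at $c$, the series
$u(N_Kt)$ has $v$-integral coefficients.
\item[(b)] Suppose that $\ol C$ is the $t$-line and $c$ is $t=0$. Let
$\beta\in\ol\QQ^\times$ be such that $\beta/\tau$ is an algebraic integer
for every singularity $\tau\neq0,\infty$ of $L$. Then the coefficients of
$u(N_K\beta t)$ are algebraic integers.
\end{itemize}
\end{Thm}

We deduce this from the following more precise statement.

\begin{Prop}\label{mainprop}
Write $u(t)=\sum u_jt^j$ on a $v$-adic disc. Then $v(u_j)\geq-j\nu(\fl)$
for every prime $\fl\nmid p$ of $K$ and every $j$.
\end{Prop}

\begin{proof}
Fix a rational $\rho>\nu(\fl)$ and substitute $t=\alpha s$, with
$\alpha\in F$ and $v(\alpha)=\rho$. Let $R$ be the ring of integers of $F$,
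let $\pi$ be a uniformizer, and put $\Lambda=R[[s]]$. It suffices to show
that $u\in\Lambda$. For this we may enlarge $F$ and replace $s$ by a root
of $s$.

The restriction of $\varphi$ to the closed disc $v(s)\geq0$ gives a
morphism $\Spec\Lambda[1/p]\to C\cup\{c\}$. By pullback, $A$ is an abelian
scheme over $U=\Spec\Lambda[1/ps]$. By Proposition \ref{tameprop}, the
sheaf $A[\fl]$ is unramified along $\pi=0$. So the inertia groups of
$\pi=0$ and of $s=0$ both act on $V_\fl(A)$ through pro-$\ell$ groups. By
Abhyankar's lemma (\cite{SGA1}, XIII.5), the action of $\pi_1(U)$ factors
through the Galois group $\Pi$ of the extension obtained by adjoining the
$m$th roots of $1$, $\pi$ and $s$ for all $m$ prime to $p$.

The inertia group of $s=0$ is normal in $\Pi$, and $\Pi$ acts on it by the
cyclotomic character. Its elements act on $V_\fl(A)$ as exponentials of
multiples of one nilpotent endomorphism $\mathfrak n$, and the action is
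nontrivial because $c$ is a cusp. Writing $\kappa$ for the $\ell$-adic
cyclotomic character, we obtain
\begin{equation}\label{conjeq}
\gamma\,\mathfrak n\,\gamma^{-1}=\kappa(\gamma)\,\mathfrak n
\qquad\text{for all }\gamma\in\Pi.
\end{equation}
So the two eigenvalues of any $\gamma\in\Pi$ on $V_\fl(A)$ have ratio
$\kappa(\gamma)$.

\smallskip\noindent{\em Step 1. For every closed point $x\in U$, the fiber
$A_x$ has potentially toric reduction.} The residue field of $x$ is finite
over $F$. The field $K$ acts on the toric part of the semistable
reduction, so that reduction is a torus or an abelian variety. In the
second case the eigenvalues of a Frobenius element have equal complex
absolute values, by Weil's theorem. But their ratio is the cardinality of
the residue field.

\smallskip\noindent{\em Step 2. After enlarging $F$, the scheme $A$ has
semistable reduction along $\pi=0$.} An element $\gamma$ of the inertia
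group of $\pi=0$ has determinant $\kappa(\gamma)=1$. So it is unipotent up
to sign on $V_\fl(A)$. The sign is a tame character, which becomes trivial
when we enlarge $F$.

Let $G_0$ be the identity component of the semistable reduction of $A$
over a finite Galois extension. Then $\gamma$ acts on $G_0$ by an
automorphism of finite order commuting with $\cO_K$. It acts unipotently,
hence trivially, on $V_\fl(G_0)\subset V_\fl(A)$. The image of $\gamma-1$
on $G_0$ is a torus or an abelian variety on which $K$ acts. Its rational
Tate module is therefore free over $K\otimes\QQ_\ell$. Since the
$\fl$-part is zero, $\gamma$ acts trivially on $G_0$. The quotient
$V_\ell(A)/V_\ell(G_0)$ is dual, up to a Tate twist, to the toric part of
$V_\ell(G_0)$. So $\gamma$ is unipotent on $V_\ell(A)$, and Grothendieck's
criterion (\cite{SGA7}, IX.3.5) applies.

\smallskip\noindent{\em Step 3. Extension over a blow-up.} By Zarhin's
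trick, $A'=(A\times A^\vee)^4$ has a principal polarization. Fix $m\geq3$
prime to $p$. By Step 2, both inertia groups act on $A'[m]$ through groups
of exponent dividing $m$. By Abhyankar's lemma, $A'[m]$ is constant after
enlarging $F$ and replacing $s$ by $s^{1/m}$.

The moduli space of principally polarized abelian varieties with level $m$
has a projective compactification over $\ZZ[\zeta_m,1/m]$, over which the
universal family extends to a semiabelian scheme (\cite{FC}, IV.6.7 and
V.5.8). The rational map from the regular surface $B=\Spec\Lambda$ to this
compactification becomes a morphism on an iterated blow-up $B'\to B$ at
closed points. So $A'$ extends to a semiabelian scheme $G'$ over $B'$. The
reduced fiber $B'_0$ over the closed point of $B$ is geometrically a point
or a tree of projective lines.

Every closed point of $B'_0$ is a specialization of a closed point of $U$,
since its local ring has a prime of height one not containing $\pi s$. By
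Step 1, all fibers of $G'$ over $B'_0$ are tori. Hence $G'|_{B'_0}$ is a
torus (\cite{FC}, I.2.11). A torus over a tree of projective lines is
geometrically split. After enlarging $F$, we may therefore assume that it
is split, with character group $\Xi'$.

By rigidity, the characters extend uniquely to all infinitesimal
neighborhoods of $B'_0$. By the theorem on formal functions, the forms
$\dd\chi/\chi$ are global sections of $\omega_{G'}$. They define a map
\begin{equation}\label{globeq}
\Xi'\otimes\cO_{B'}\longrightarrow\omega_{G'}.
\end{equation}
It is an isomorphism along $B'_0$, and hence everywhere, as $B'$ is proper
over the local scheme $B$.

\smallskip\noindent{\em Step 4. Comparison at the cusp.} We have
$B'[1/p]=\Spec\Lambda[1/p]$. Over this scheme $G$ is a direct factor of
$G'$, since semiabelian extensions over a normal base are unique
(\cite{FC}, I.2.7). The closure of $\Spec F[s]/(s^j)$ in $B'$ is the
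spectrum of a finite local $R$-algebra. Over it, $G'$ is the split torus
with character group $\Xi'$, and (\ref{globeq}) is
$\chi\mapsto\dd\chi/\chi$. As this holds for all $j$, the trivialization
(\ref{globeq}) induces (\ref{triveq}) over $F[[s]]$.

By (\ref{ueq}), the coordinates of $\omega$ with respect to (\ref{globeq})
are constant multiples of $u$. They lie in $\Lambda[1/p]$ and generate the
unit ideal, because $\omega$ has no zeros or poles. Therefore
$u\in\Lambda[1/p]^\times=\pi^\ZZ\Lambda^\times$. Since $u(0)=1$, we
conclude that $u\in\Lambda^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part (a) follows from Proposition \ref{mainprop} and Lemma \ref{cheblem}.

For (b), consider a nonsingular point $t\neq\infty$ of $L$. The local
monodromy is an element of $\SL_2(K)$ which is trivial under one embedding
of $K$. So it is trivial, and $A$ extends over this point. The periods of
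$\omega$ are holomorphic there and have no common zero, so $\omega$
generates $\cL_\sigma$. We may therefore assume that $C$ contains all such
points. Then $t\mapsto\beta t$ is a $v$-adic disc for every $v$, and (a)
applies.
\end{proof}

\section{Optimality of the constant and the case of genus $2$}
\label{sharpsec}
We first show that $N_K$ is best possible. We use Chebyshev families of
the kind studied in \cite{TTV}.

\begin{Thm}\label{sharpthm}
Let $K$ be totally real and let $p$ be a prime with $n_p>0$. There is a
family with real multiplication by $K$ over
$\PP^1\smallsetminus\{0,1,\infty\}$, with a cusp at $0$ and an eigenform
without zeros or poles, such that $\lim_j v(u_j)/j=-v(N_K)$.
\end{Thm}

\begin{proof}
Put $n=n_p$. Let $m=p^n$ if $p$ is odd and $m=2^{n-1}$ if $p=2$. Then
$m\geq2$ and $K_0=\QQ(\cos(\pi/m))\subset K$. With
$T_m(\cos\theta)=\cos m\theta$, consider the family
\begin{equation}\label{chebeq}
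y^2=(x+1)\,(T_m(x)-1+2t).
\end{equation}
It is smooth for $t\neq0,1,\infty$, and the fiber at $t=0$ is rational and
nodal. It is the quotient of $w^2=z^{2m}+z^{-2m}-2+4t$ by $z\mapsto1/z$
and $(z,w)\mapsto(-z,-w)$, via $x=(z^2+z^{-2})/2$ and $y=w(z+z^{-1})/2$. A
basis of its holomorphic forms is $(z^k-z^{-k})\,\dd z/(zw)$ for odd $k$
with $0<k<m$. The first of these is proportional to $\dd x/y$.

The sum of the two automorphisms $z\mapsto e^{\pm\pi i/m}z$ is
self-adjoint and acts on these forms with the distinct eigenvalues
$2\cos(k\pi/m)$. So the Jacobian has an isogeny factor $A_0$ with real
multiplication by $\cO_{K_0}$, for which $\dd x/y$ is an eigenform. The
family $A_0\otimes_{\cO_{K_0}}\cO_K$ has real multiplication by $K$ and an
eigenform with the same Picard--Fuchs operator.

For $x=\cos\theta$, the form $\dd x/y$ is a constant times
$\sin(\theta/2)\,\dd\theta/\sqrt{\cos m\theta-1+2t}$. We integrate between
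the two branch points near $\theta=2\pi/m$. The Mehler--Dirichlet integral
for the Legendre functions gives
\[
u={}_2F_1(a,1-a;1;t),\qquad a=\frac12-\frac1{2m}.
\]
Since $v(a)=v(1-a)=-n$, we have $v(u_j)=-2nj-2v(j!)$. The theorem follows,
as $v(j!)/j$ tends to $1/(p-1)$.
\end{proof}

\begin{Thm}\label{WDthm}
Let $D$ be a nonsquare discriminant, and let $A$ be the Jacobian of a
family of curves of genus $2$ given by a map $C\to W_D$. Then Theorem
\ref{mainthm} holds, for both eigenforms, with $N_K$ replaced by
\[
N_K/27=\begin{cases}256&\text{if }K=\QQ(\sqrt2),\\
64\cdot5^{5/2}&\text{if }K=\QQ(\sqrt5),\\
64&\text{otherwise.}\end{cases}
\]
For $D=5$ and $D=8$, no exponent in this constant can be lowered.
\end{Thm}

\begin{proof}
By Proposition \ref{mainprop}, it suffices to find for $p=3$ a prime
$\fl\mid2$ with $\nu(\fl)=0$. Let $\Gamma$ be the geometric monodromy group
of the Tate module $T_2(A)$. It permutes the Weierstra\ss\ points and fixes
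the double zero of the eigenform. The kernel of the resulting map
$\Gamma\to S_5$ is a pro-$2$ group. So a Sylow $3$-subgroup of $\Gamma$ is
trivial, or it is generated by an element $\gamma$ of order $3$ which maps
to a $3$-cycle.

Such a $\gamma$ fixes the difference of two Weierstra\ss\ points, which is
a nonzero point of $A[2]$. Since its order is odd, $\gamma$ has the
eigenvalue $1$ on $T_2(A)$, and hence on $V_\fl(A)$ for some $\fl\mid2$.
Having determinant $1$ and finite order, it is trivial on $V_\fl(A)$. For
this $\fl$ the order of $H$ is prime to $3$.

For $m=4$, the family (\ref{chebeq}) lies over $W_8$ and attains $256$.
The family
\[
y^2=x^5-5(1-t)x^3+5(1-t)^2x-2(1-t)^3
\]
lies over $W_5$ (\cite{TTV}). Put $x=2\sqrt{1-t}\,\cos\theta$. The
Mehler--Dirichlet integral and a quadratic transformation give
$u=(1-t)^{-3/4}\,{}_2F_1(3/20,7/20;1;t)$. The hypergeometric factor
converges exactly for $v(t)>6$ if $p=2$, and for $v(t)>5/2$ if $p=5$. The
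series $(1-t)^{\pm3/4}$ converge on strictly larger discs. So $u$ attains
both exponents.
\end{proof}

\begin{Rem}
In the families of \cite{BM} for $D=13$ and $17$, the cusps other than $0$
and $\infty$ are units outside $2$. So both holomorphic solutions lie in
$\cO_K[1/2][[t]]$. This includes the prime $3$ for $D=13$, at which the
family does not have potentially good reduction. We do not claim that $64$
is the best constant for each individual $D$.
\end{Rem}

\section{A smooth model of $W_D$}\label{goodsec}
From now on $D$ is a nonsquare discriminant, and we write
$\cO_D=\ZZ[\lambda]$. In this section we prove good reduction outside
$\cS_D$.

Let $\cM=\cM_{0,6}$ be the space of curves
$y^2=\prod_{i=1}^5(x-\alpha_i)$ with ordered branch points. The form
$\omega=\dd x/y$ has a double zero at the point $P$ over $x=\infty$. Let
$C_D\subset\cM$ be the curve on which $\omega$ is an eigenform for real
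multiplication by $\cO_D$. Then $W_D=C_D/S_5$.

At a point of $C_D$, the Jacobian has a self-adjoint endomorphism $T$ with
the same minimal polynomial as $\lambda$ and with $T^*\omega=\lambda\omega$.
It is unique, since it acts by $\lambda$ on the span of $\omega$ and
$\ol\omega$, and by the conjugate of $\lambda$ on the symplectic
complement. Replacing $T$ by $\mathrm{tr}(\lambda)-T$ exchanges the two
eigenvalues, so $C_D$ is defined over $\QQ$. We define $\cC$ as the
normalization of the closure of $C_D$ in $\ol\cM_{0,6}$ over
$\cO_K[1/M(D)]$.

\begin{Thm}\label{goodthm}
\begin{itemize}
\item[(a)] The curve $\cC$ is smooth and projective over $\cO_K[1/M(D)]$,
and the closure of the cusps is an \'etale divisor. The stable curve of
genus $2$ attached to a geometric point of $\cC$ is smooth outside this
divisor, and is irreducible with two nodes on it.
\item[(b)] The same holds for the model $\cC/S_5$ of $\ol W_D$. It also
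holds for a finite cover of $\cC$, branched only at the cusps, which
carries a family of stable curves.
\item[(c)] The same constructions give models with these properties over
$\ZZ[1/DM(D)]$.
\end{itemize}
\end{Thm}

Fix a prime $p\notin\cS_D$. Then $p$ is odd. Moreover $p^2\nmid D$, since
otherwise $p$ divides the factor of $M(D)$ with $e=0$ or $e=p$. So $\cO_D$
is maximal at $p$. We use the assumption on $p$ in the following form:
\begin{equation}\label{keyeq}
\text{if }D=e^2+4m\text{ with }e,m\in\ZZ\text{ and }m>0,
\text{ then }p\nmid m.
\end{equation}
Let $R$ be the completed strict henselization of $\cO_K$ at a prime above
$p$, and let $k$ be its residue field. Closure and normalization commute
with the base change to $R$.

\begin{Lemma}\label{typelem}
Let $X$ be a point of $C_D$ over a finite extension of $\Frac(R)$. Then
either the stable reduction $Y$ of $X$ is smooth, or $Y$ is irreducible
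with two nodes and $P$ specializes to a smooth point.
\end{Lemma}

\begin{proof}
Suppose not. Scale $\omega$ so that it reduces to a nonzero section
$\omega_Y$ of the dualizing sheaf of $Y$. The endomorphism $T$ acts on
$\mathrm{Pic}^0(Y)$, and $\omega_Y$ is an eigenvector. The toric rank of
$Y$ is $0$ or $2$, as $D$ is not a square. The section $\omega_Y$ vanishes
at the specialization $P_Y$ of $P$. This point is fixed by the
hyperelliptic involution. Since $p$ is odd, it is not a separating node.

Suppose that the toric rank is $0$. Then $Y$ is a union of two elliptic
curves $E_1\ni P_Y$ and $E_2$, and $\omega_Y$ vanishes identically on
$E_1$. Since $T$ is self-adjoint, it acts on $E_1\times E_2$ by a matrix
with diagonal entries $a,d\in\ZZ$ and off-diagonal entries
$\phi:E_1\to E_2$ and its dual. Hence $D=(a-d)^2+4\deg\phi$, and
$\deg\phi>0$. As $\omega_Y$ is an eigenvector, $\phi^*$ kills the invariant
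differential of $E_2$. So $p\mid\deg\phi$, contradicting (\ref{keyeq}).

Suppose that the toric rank is $2$. We claim that $\omega_Y$ has residue
zero at some nonseparating node $e_1$. This is clear if $P_Y$ is a node.
That is the case if $Y$ is irreducible, by our assumption. It is also the
case if $Y$ consists of two lines meeting in three points, since the
involution exchanges the lines. Otherwise $Y$ consists of two nodal
cubics, and $\omega_Y$ vanishes identically on the one containing $P_Y$.
This proves the claim.

The character group $\Xi$ of $\mathrm{Pic}^0(Y)$ is the first homology of
the dual graph. Let $x_e$ be the coefficient of the edge $e$ in a cycle.
Under $\Xi\otimes k\simeq H^0(Y,\omega_{Y/k})$, the form $x_e$ becomes the
residue at $e$. The action of $T$ on $\Xi$ is self-adjoint for the
monodromy pairing $\sum_e l_ex_e^2$, where $l_e>0$ is the thickness of $e$
(\cite{SGA7}, IX). So the eigenvectors $w,w'\in\Xi\otimes\RR$ satisfy
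\[
\sum_e l_e\,x_e(w)\,x_e(w')=0.
\]
They span irrational lines, so the terms of the nonseparating edges are
nonzero. Choose an edge $e_2$ whose term has the sign opposite to that of
$e_1$. For each of the three possible graphs, $(x_{e_1},x_{e_2})$
identifies $\Xi$ with $\ZZ^2$. Write
$T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in these
coordinates. The slopes of $w$ and $w'$ have opposite signs, and their
product is $-c/b$. Thus $D=(a-d)^2+4bc$ with $bc>0$. By the claim, $(0,1)$
is an eigenvector modulo $p$. So $p\mid b$, contradicting (\ref{keyeq}).
\end{proof}

The next proof is an algebraic version of period coordinates.

\begin{Lemma}\label{openlem}
The part of $\cC_R$ lying over $\cM$ is smooth over $R$.
\end{Lemma}

\begin{proof}
Let $\cH\to\cM_R$ be the scheme of self-adjoint endomorphisms $T$ of the
Jacobian which satisfy the minimal polynomial of $\lambda$ and
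$T^*\omega=\lambda\omega$. It is finite and unramified over $\cM_R$. We
show that the tangent spaces of its geometric fibers over $R$ have
dimension at most $1$. The closure of $C_D$ in $\cH$, which is flat of
relative dimension $1$, is then smooth. By the uniqueness of $T$, it is the
normalization of its image in $\cM_R$, and the lemma follows.

Let $(X,T)$ be a geometric point of $\cH$. Since $\cO_D$ is maximal at $p$,
the space $H^1_{\rm dR}(X)$ is free of rank $2$ over the scalar extension
of $\cO_D$ (\cite{Rap}, Lemme 1.3). So $\ker(T^*-\lambda)$ has dimension
$2$, also if $p\mid D$. It contains $\omega$. Since $T^*$ is horizontal, it
contains $\nabla_\xi\omega$ for every tangent vector $\xi$ of the fiber. It
therefore suffices to show that $\xi=0$ if $\nabla_\xi\omega$ is a multiple
of $\omega$.

Let $(X_\xi,P_\xi,\omega_\xi)$ be the first order deformation. After
rescaling $\omega_\xi$, we may assume that $\nabla_\xi\omega=0$. Trivialize
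$X_\xi$ over $U_1=X\smallsetminus P$, and over an affine neighborhood $U_0$
of $P$ in such a way that $P_\xi$ is constant. Let $\theta$ be the vector
field which glues the two pieces, and write
$\omega_\xi=\omega+\epsilon\eta_j$ on $U_j$. Then $\eta_0$ vanishes at $P$.
The class $\nabla_\xi\omega$ is given by the \v Cech--de Rham cocycle
$(\eta_0,\eta_1,\pm\omega(\theta))$. So there are $g_j\in\cO(U_j)$ with
\[
\eta_j=\dd g_j,\qquad\omega(\theta)=\pm(g_1-g_0).
\]
Subtracting a constant from both, we may assume that $g_0(P)=0$. Then $g_0$
vanishes at $P$ to order at least $2$. So $g_j/\omega$ is a regular vector
field on $U_j$, and $\theta$ is a coboundary. Hence $X_\xi$ is trivial.
Since $\cM\to\cM_2$ is unramified outside characteristic $2$, we get
$\xi=0$.
\end{proof}

Over $\CC$, the branches of $W_D$ at the boundary are described in
\cite{Ba} and \cite{MZ}. We need an integral version.

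\begin{Lemma}\label{bdlem}
Let $z$ be a closed point of $\cC_R$ over the boundary of $\ol\cM_{0,6}$.
Its completed local ring $\Lambda'$ is isomorphic to $R[[t]]$, in such a
way that the reduced boundary is $t=0$.
\end{Lemma}

\begin{proof}
The point $z$ is a specialization of a point of $C_D$. By Lemma
\ref{typelem}, exactly two disjoint pairs of the $\alpha_i$ collide at $z$.
So the completed local ring of $\ol\cM_{0,6}$ at the image of $z$ is
$\Lambda=R[[t_1,t_2,s-s_0]]$, where $s_0(s_0-1)\in R^\times$. It carries
the stable curve
\begin{equation}\label{localeq}
y^2=x(x-1)(x-1-t_1)(x-s)(x-s-t_2).
\end{equation}
By excellence, $\Lambda'$ is a two-dimensional domain and is the
normalization of the image of $\Lambda$.

Let $\chi_1,\chi_2$ be the basis, given by the two nodes, of the character
group of the closed fiber of $\mathrm{Pic}^0$. The degeneration is
described by a symmetric bimultiplicative period pairing $q$, which is
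functorial (\cite{FC}, II.6 and III.7). The nodes have thickness $t_1^2$
and $t_2^2$. So by \cite{FC}, III.8, the values
$q_{ij}=q(\chi_i,\chi_j)$ satisfy
\[
q_{11}\in t_1^2\Lambda^\times,\qquad q_{22}\in t_2^2\Lambda^\times,\qquad
q_{12}\in\Lambda^\times.
\]
The endomorphism $T$ extends over the normal ring $\Lambda'$. Write
$T\chi_1=a\chi_1+c\chi_2$ and $T\chi_2=b\chi_1+d\chi_2$. Then
$D=(a-d)^2+4bc$, so $bc\neq0$. Self-adjointness gives
\begin{equation}\label{humberteq}
q_{12}^a\,q_{22}^c=q_{11}^b\,q_{12}^d\qquad\text{in }\Frac(\Lambda').
\end{equation}
Since $t_1$ and $t_2$ are nonzero nonunits of $\Lambda'$, we have $bc>0$.
By (\ref{keyeq}), $p\nmid bc$.

Write $\omega=f_1\,\dd\chi_1/\chi_1+f_2\,\dd\chi_2/\chi_2$ with
$f_j\in\Lambda$. Modulo $(t_1,t_2)$, the $f_j$ are the residues of
$\dd x/((x-1)(x-s)\sqrt x)$ at $x=1$ and $x=s$. So they are units, and
$f_2/f_1\equiv\pm s^{-1/2}$. The condition $T^*\omega=\lambda\omega$ shows
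that $f_2/f_1-(\lambda-a)/b$ maps to zero in $\Lambda'$. The derivative of
this element with respect to $s$ is a unit. Therefore the image of
$\Lambda$ in $\Lambda'$ is a quotient of $R[[t_1,t_2]]$.

Every unit of $R[[t_1,t_2]]$ is a $2c$th power. After multiplying $t_2$ by
a unit, (\ref{humberteq}) becomes $t_1^{2|b|}=t_2^{2|c|}$. Since $\Lambda'$
is a domain, one factor $t_1^{b'}-\zeta t_2^{c'}$ of this relation
vanishes. Here $b'$ and $c'$ are coprime, and $\zeta\in R$ is a root of
unity. The ring $R[[t_1,t_2]]/(t_1^{b'}-\zeta t_2^{c'})$ is a
two-dimensional domain, so it equals the image of $\Lambda$. Its
normalization is $R[[t]]$, with $t_1=t^{c'}$ and $t_2=\zeta^{-1/c'}t^{b'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{goodthm}]
Part (a) follows from Lemmas \ref{typelem}--\ref{bdlem}.

The quotient of a smooth curve over a regular base by a finite group is
smooth (\cite{KaM}, Notes on Chapters 8 and 10). Over $R$, the cusps are
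disjoint sections permuted by $S_5$, so distinct orbits have disjoint
images. This proves (b) for $\cC/S_5$.

Now adjoin the square roots of the functions
$(\alpha_i-\alpha_j)/(\alpha_2-\alpha_1)$, which are units on $\cM$. The
normalization of $\cC$ in this cover is \'etale over $\cC$ away from the
cusps. At a cusp its completed local ring is $R[[t]]$ or $R[[\sqrt t]]$.
Consider on it the family $y^2=\prod(x-\alpha_i)$, normalized by
$\alpha_1=0$ and $\alpha_2=1$. Near a cusp, we bring the branch points into
the position (\ref{localeq}) by translating $x$ and multiplying it by a
square. So the family extends to a stable one, which proves (b).

Part (c) follows, since $\cO_K[1/D]$ is \'etale over $\ZZ[1/D]$.
\end{proof}

\section{The exceptional primes}\label{badsec}
In this section we show that no prime can be removed from $\cS_D$. The
obstruction is visible at a single cusp.

\begin{Thm}\label{badthm}
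Let $v$ be a valuation above a prime $p\in\cS_D$.
\begin{itemize}
\item[(a)] Suppose that a connected finite cover of $\ol W{}_D^\ve$ has a
smooth proper model at $v$, over some number field, to which the moduli
map extends. Then every curve parameterized by the special fiber has a
separating node. In particular, the family does not have potentially good
reduction.
\item[(b)] If $p$ is odd, no component of $\ol C_D$, marked by its cusps,
has potentially good reduction at $v$. If $p\geq7$, neither has
$\ol W{}_D^\ve$, marked by its cusps and elliptic points.
\end{itemize}
\end{Thm}

Part (b) and Theorem \ref{goodthm} show that the odd primes of $\cS_D$ are
determined by the base curve and the singularities of the uniformizing
differential equation of $C_D$ alone.

\begin{Lemma}\label{cusplem}
Suppose that $p\in\cS_D$ is odd, or that $p=2$ and $D\not\equiv5\pmod8$.
Then every $W_D^\ve$ has a cusp whose parameter $r$ in
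{\rm(\ref{cuspeq})} satisfies $v(r)\neq0$.
\end{Lemma}

\begin{proof}
If $D=e^2+4bc$ with $b,c>0$, then exactly one of the triples $(b,c,e)$ and
$(c,b,-e)$ satisfies the inequality required of a prototype. The two
values of $r$ are reciprocal. So we may ignore that inequality.

By assumption we can write $D=e^2+4m$ with $m>0$ and $p\mid m$. Put
$\mu=(e+\sqrt D)/2$. Since $\mu(\mu-e)=m$, we may choose the sign of $e$
such that $v(\mu)>0$. The triple $(1,m,e)$ with $a=0$ has $r=\mu$. This
proves the lemma if $W_D$ is irreducible.

Let $D\equiv1\pmod8$, so that $e$ is odd and $m$ is even. If $a=0$ and
$b+c$ is odd, then (\ref{spineq}) reads $\ve\equiv(e-f)/2+b$. This value
is the same for $(b,c,e)$ and $(c,b,-e)$. Suppose that $p$ is odd, and let
$2^k$ be the exact power of $2$ dividing $m$. The triple $(2^k,m/2^k,e)$
has $r=\mu/2^k$, and it lies on the other component than $(1,m,e)$.

If $p=2$, we choose $e\in\{\pm1,\pm3\}$ with $4\mid m$ and $v(\mu)>0$. Then
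$v(\mu)=v(m)\geq2$, so the triple $(2,m/2,e)$ has $v(r)>0$. Here $b$ and
$c$ are even. By (\ref{spineq}), the choices $a=0$ and $a=1$ give cusps on
both components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{badthm}]
(a) The pairs $\{\pm1\}$ and $\{\pm r\}$ have cross ratio
$1-4r/(1+r)^2$. If $v(4r/(1+r)^2)>0$, they specialize to different
components of the stable marked line. The curve (\ref{cuspeq}) then
reduces to two nodal cubics joined by a separating node. This inequality
holds if $v(r)\neq0$. It also holds at every cusp if $p=2$ and
$D\equiv5\pmod8$. Indeed, $b,c,e$ are then odd, so $br^2-er-c=0$ gives
$r^2+r+1\equiv0$, and $r$ and $1+r$ are units.

By Lemma \ref{cusplem}, our model therefore meets the divisor
$\Delta_1\subset\ol\cM_2$ of curves with a separating node. This divisor
is locally the zero set of one function, so its preimage has pure
codimension one. By (\ref{cuspeq}), the preimage misses the generic fiber.
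Since the special fiber is irreducible, the preimage is the whole special
fiber.

(b) Suppose that a component of $\ol C_D$ has a smooth model on which the
cusps are disjoint sections. Consider a nonconstant function whose divisor
is supported on the cusps. After scaling by a constant, it has neither a
zero nor a pole along the special fiber. Its reduction then has the same
multiplicities at the cusps, and is nonconstant.

Choose a cusp with $v(r)\neq0$. Number the branch points so that
$\alpha_1$ meets $\alpha_2$ and $\alpha_3$ meets $\alpha_4$ there. The two
functions $(\alpha_j-\alpha_5)/(\alpha_3-\alpha_5)$, $j=1,2$, are distinct
and take the same value $r^{\pm2}$ at this cusp. So one of them, say $h$,
is nonconstant. The divisors of $h$, $1-h$ and $1-1/h$ are supported on
the cusps. If $h$ had a zero or a pole along the special fiber, then $1-h$
or $1-1/h$ would reduce to the constant $1$, which is impossible. So $h$
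is a unit along the section through our cusp. This contradicts
$v(r)\neq0$.

Finally, a component of $\ol C_D$ is a Galois cover of $\ol W{}_D^\ve$,
branched only at the cusps and the elliptic points. Its degree divides
$120$, and is prime to $p$ if $p\geq7$. Good reduction of the marked base
would then imply potentially good reduction of the marked cover, by
Grothendieck's specialization theorem (\cite{SGA1}, XIII.2).
\end{proof}

The marking in (b) cannot be omitted. We have $7\in\cS_{44}$, but the
curve $\ol W_{44}$, which is $y^2=x^3+x^2+160x+3188$ by \cite{KM}, has
good reduction at $7$. We leave the following open.

\begin{Question}
What is the stable reduction of $\ol W{}_D^\ve$ at the primes of $\cS_D$?
At which of them does the unmarked curve have good reduction?
\end{Question}

\end{document}
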